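\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\tP}{\widetilde{P}}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title[A short proof of the MDP for fast and slow diffusions]
{A short proof of the MDP for integral functionals of fast and slow
diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{60F10, 60J60}
\keywords{Moderate deviations, averaging, occupation measure,
exponential martingale}

\begin{abstract}
We give a short proof of the moderate deviation principle of Guillin
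and Liptser for the pair $(X^\eps,Y^\eps)$, where
$$
X^\eps_t=\eps^{-\kappa}\int_0^tH(\xi^\eps_s,Y^\eps_s)ds
$$
and $\xi^\eps$, $Y^\eps$ are fully coupled fast and slow diffusions.
One a priori estimate places the slow paths and the occupation
measures in compact sets. Averaging then follows from a finite
covering, and the two deviation bounds from Chebyshev's inequality
and Girsanov's theorem. No auxiliary Poisson equation and no large
deviation theorem for semimartingales or diffusions is used. The
proof works for every $0<\kappa<\frac12$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-1}

Let the fast process $\xi^\eps_t\in\R^d$ and the slow process
$Y^\eps_t\in\R^\ell$ solve
\begin{equation}\label{sde}
\begin{aligned}
d\xi^\eps_t&=\eps^{-1}b(\xi^\eps_t,Y^\eps_t)dt
 +\eps^{-1/2}\sigma(\xi^\eps_t,Y^\eps_t)dB_t, & \xi^\eps_0&=z_0,\\
dY^\eps_t&=F(\xi^\eps_t,Y^\eps_t)dt
 +\eps^{1/2-\kappa}G(\xi^\eps_t,Y^\eps_t)dW_t, & Y^\eps_0&=y_0,
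\end{aligned}
\end{equation}
with independent Wiener processes $B$ and $W$. For a centered
$\R^p$-valued function $H$, put
$$
X^\eps_t=\eps^{-\kappa}\int_0^tH(\xi^\eps_s,Y^\eps_s)ds .
$$
Guillin and Liptser \cite[Theorem 2.1]{GL} proved that
$(X^\eps,Y^\eps)$ satisfies a moderate deviation principle (MDP)
with speed
$$
\delta=\eps^{1-2\kappa}
$$
and a rate function of Freidlin--Wentzell form.\footnote{Numbering
and comparisons refer to the arXiv version of \cite{GL}.} Our aim is
a simpler proof of this theorem.

The range $0<\kappa<1/2$ means that $\eps\ll\delta\ll1$. Keeping the
fast process away from equilibrium has probability of order
$e^{-c/\eps}$, which is invisible on the scale $e^{-c/\delta}$. This
leaves so much room that the coefficients can be averaged by a
qualitative argument.

Earlier results, for a fast process which does not depend on the
slow one, are due to Liptser and Spokoiny \cite{LS} and Guillin
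\cite{G1}, \cite{G2}. Later work treats neighbouring problems. Morse
and Spiliopoulos \cite{MS} study moderate deviations of the slow
process from its averaged limit, and Ganguly and Sundar \cite{GS}
those of time-dependent functionals of an ergodic diffusion. Both
papers use a variational representation and weak convergence of
controlled processes. Puhalskii \cite{Pu2} treats the slow process
and the occupation measure at $\kappa=0$.

As in \cite{GL}, we freeze the slow variable and consider the
operator
$$
\cL^y=\frac12\sum_{i,j}a_{ij}(z,y)
\frac{\partial^2}{\partial z_i\partial z_j}
+\sum_ib_i(z,y)\frac{\partial}{\partial z_i},
\qquad a=\sigma\sigma^*,
$$
and the Poisson equation
\begin{equation}\label{eqP}
\cL^yu(z,y)=-H(z,y),
\end{equation}
whose solution enters the rate function. We keep the first step of
\cite{GL}, in which $u$ serves as a corrector, in the manner of
\cite{PSV} and \cite{LS}, to replace $X^\eps$ by a martingale. The
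rest changes in three ways.

\begin{enumerate}
\item In \cite{GL} the supremum of $\|\xi^\eps\|$, the integral of
$\|\xi^\eps\|^2$ and the time spent outside a ball are estimated by
three arguments, with two Lyapunov functions. Here the single
inequality \eqref{one} suffices.

\item To average the coefficients, \cite{GL} truncates each of them
and solves another Poisson equation, whose solution has to be twice
differentiable in $y$. Here we cover a compact set of measures by
finitely many half-spaces (Lemma~\ref{lem-av}). This applies to
functions which are merely continuous.

\item The proof in \cite{GL} ends by invoking the Freidlin--Wentzell
theorem and a general theorem of Puhalskii on semimartingales (see
\cite{Pu1} for that theory). Here both bounds are proved directly
from one exponential martingale.
\end{enumerate}

The devices themselves are classical. Occupation measures are
identified through the generator as in Kurtz \cite{Ku}, and the
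covering is that of the Donsker--Varadhan upper bound \cite{DV}.
Exponential Lyapunov estimates for a fast diffusion appear in Liptser
\cite{L} and in \cite{GL}. Carrying a superexponential estimate over
to a tilted measure is the method of Kipnis, Olla and Varadhan
\cite{KOV}. The scheme of Section~\ref{sec-4}, with a tilt in
feedback form, follows Liptser and Puhalskii \cite{LP}. Our
contribution is to combine them into a short proof.

Section~\ref{sec-2} states the theorem, Section~\ref{sec-3} contains
three lemmas, and Section~\ref{sec-4} completes the proof.
Appendix~\ref{app-A} recalls the martingale inequalities.
Appendix~\ref{app-B} justifies two facts about $u$ which \cite{GL}
takes as known.

\section{Notation, assumptions and main result}\label{sec-2}

We write $\|\cdot\|$ for the Euclidean norm, $^*$ for transposition,
and $\|x\|^2_M=x^*Mx$. The letter $g$ stands for finite increasing
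functions on $\R_+$, and $K$ for constants independent of
$\eps\in(0,1]$. Both may change from line to line. Any weak solution
of \eqref{sde} is allowed. We use only the following consequences of
the hypotheses of \cite{GL}.

\medskip
{\bf (A$_{a,b}$)} $a$ and $b$ are locally Lipschitz. For some
$\Lambda,r,C>0$,
$$
\Lambda^{-1}I\le a\le\Lambda I,\qquad
z^*b(z,y)\le-r\|z\|^2\quad\text{if }\|z\|\ge C.
$$

{\bf (A$_{F,G}$)} $F$ and $G$ are continuous, $G$ is bounded, and
$\|F\|\le K(1+\|y\|)$.

\medskip
{\bf (A$_u$)} $H$ is Borel, and $H$, $\partial_yH$ are locally
bounded. The solution $u$ of \eqref{eqP} is of class
$W^{2,q}_{\rm loc}$ in $z$ for all $q<\infty$ and twice
differentiable in $y$. The gradient $\nabla_zu$ is continuous, and
\begin{equation}\label{bu}
\|u\|+\|\nabla_zu\|\le g(\|y\|),\qquad
\|\partial_yu\|+\|\partial_y^2u\|\le g(\|y\|)(1+\|z\|^2).
\end{equation}

Under (A$_{a,b}$) we have
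\begin{equation}\label{lyap}
\cL^y\|z\|^2\le g(\|y\|)-2r\|z\|^2,
\end{equation}
and two textbook facts apply to each frozen diffusion. First, it has
a unique invariant probability measure $\pi^y$ \cite[Ch.~4]{Kh}.
Taking time averages in It\^o's formula and using \eqref{lyap} gives
\begin{equation}\label{mom}
\int\|z\|^2\pi^y(dz)\le g(\|y\|).
\end{equation}
Second, by Echeverr\'{\i}a's criterion \cite[Theorem 4.9.17]{EK}, a
probability measure $\mu$ on $\R^d$ satisfies
\begin{equation}\label{ech}
\int\cL^y\phi\,d\mu=0\ \text{ for all }\phi\in C_c^\infty(\R^d)
\quad\Longleftrightarrow\quad\mu=\pi^y .
\end{equation}

Sans serif letters denote averages:
$\sV(y)=\int V(z,y)\pi^y(dz)$. Thus $\mathsf F$, $\mathsf A$ and
$\mathsf Q$ are the averages of $F$, $A=GG^*$ and
$Q=\nabla_zu\,a\,(\nabla_zu)^*$.

\medskip
{\bf (A$_{A+Q}$)} $\mathsf A(y)$ and $\mathsf Q(y)$ are nonsingular
for every $y$.

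\medskip
For an absolutely continuous path $(X,Y)$ starting at $(0,y_0)$, put
\begin{equation}\label{J}
\sJ(X,Y)=\frac12\int_0^\infty\Big(
\|\dot X_t\|^2_{\mathsf Q^{-1}(Y_t)}
+\|\dot Y_t-\mathsf F(Y_t)\|^2_{\mathsf A^{-1}(Y_t)}\Big)dt .
\end{equation}
For all other paths put $\sJ=\infty$.

\begin{theorem}\label{thm}
Let $0<\kappa<1/2$ and assume {\rm(A$_{a,b}$), (A$_{F,G}$), (A$_u$),
(A$_{A+Q}$)}. Then $S^\eps=(X^\eps,Y^\eps)$ satisfies the MDP in
$\mathbb C_{[0,\infty)}(\R^p\times\R^\ell)$, with the locally uniform
topology, with speed $\delta=\eps^{1-2\kappa}$ and rate function
$\sJ$. That is, $\sJ$ has compact level sets, and for closed
$\mathcal C$ and open $\mathcal O$
$$
\varlimsup_{\eps\to0}\delta\log P(S^\eps\in\mathcal C)
\le-\inf_{\mathcal C}\sJ,\qquad
\varliminf_{\eps\to0}\delta\log P(S^\eps\in\mathcal O)
\ge-\inf_{\mathcal O}\sJ .
$$
\end{theorem}

\begin{remark}
This contains Theorem 2.1 of \cite{GL}. There $a,b,F,G$ satisfy
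(A$_{a,b}$) and (A$_{F,G}$) with more smoothness, and
$\mathsf A,\mathsf Q$ are uniformly nonsingular. The function $u$ is
the centered solution of Pardoux and Veretennikov \cite{PV1},
\cite{PV2}, which is of class $W^{2,q}_{\rm loc}$ and of polynomial
growth in $z$. The bounds \eqref{bu} are \cite[(2.2)]{GL}, where
$\|z\|^2$ is replaced by $\|z\|^{m_1}$ and hypothesis
(A$_{\kappa+m}$) requires $m_1\le m<2$; see also
Appendix~\ref{app-B}. The bound \cite[(2.3)]{GL} on
$\partial^2_{zy}u$ makes $\nabla_zu$ jointly continuous. We do not
need the further restriction $\kappa<1-m/2$ in (A$_{\kappa+m}$).
\end{remark}

\section{Preliminaries}\label{sec-3}

Fix $T>0$ and drop the superscript $\eps$. In time integrals,
functions without arguments are evaluated at $(\xi_s,Y_s)$, and
$\cL v$ means $\cL^yv(z,y)$. Put
$$
w=\begin{pmatrix}B\\W\end{pmatrix},\quad
f=\begin{pmatrix}0\\F\end{pmatrix},\quad
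\Gamma=\begin{pmatrix}\nabla_zu\,\sigma&0\\0&G\end{pmatrix},\quad
D=\Gamma\Gamma^*=\begin{pmatrix}Q&0\\0&A\end{pmatrix},
$$
and define $\hS=(\widehat X,Y)$ by
\begin{equation}\label{Shat}
\hS_t=(0,y_0)+\int_0^tf\,ds+\sqrt\delta\int_0^t\Gamma\,dw_s .
\end{equation}
With the H\"older norm
$$
|\varphi|_{1/3}=\sup_{t\le T}\|\varphi_t\|
+\sup_{s<t\le T}\frac{\|\varphi_t-\varphi_s\|}{(t-s)^{1/3}},
$$
introduce the events
$$
\Omega_R=\Big\{|\hS|_{1/3}\le R,\quad
\int_0^T(1+\|\xi_s\|^2)ds\le R,\quad
\eps\sup_{t\le T}\|\xi_t\|^2\le R\Big\}.
$$

\begin{lemma}\label{lem-ap}
$\displaystyle\lim_{R\to\infty}\varlimsup_{\eps\to0}
\delta\log P(\Omega_R^c)=-\infty$.
\end{lemma}

\begin{proof}
Fix $\alpha>0$. We discard three events, each of probability at most
$Ke^{-\alpha/\delta}$ for small $\eps$.

Since $G$ is bounded, \eqref{A3} shows that
$|\sqrt\delta\int G\,dW|_{1/3}$ is bounded by a constant outside the
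first such event. Gronwall's inequality then gives
$|Y|_{1/3}\le R_1$. Now $Q(\xi_s,Y_s)$ is bounded, so \eqref{A3}
gives $|\widehat X|_{1/3}\le R_2$ outside a second event.

Next let $N_t=2\sqrt\eps\int_0^t\xi_s^*\sigma\,dB_s$ and
$\theta=r/(2\Lambda\eps)$. Then
$\frac\theta2\langle N\rangle_t\le r\int_0^t\|\xi_s\|^2ds$. On
$\{|Y|_{1/3}\le R_1\}$, It\^o's formula and \eqref{lyap} therefore
yield, for $t\le T$,
\begin{equation}\label{one}
\eps\|\xi_t\|^2+r\int_0^t\|\xi_s\|^2ds
\le\|z_0\|^2+g(R_1)T+\Big(N_t-\frac\theta2\langle N\rangle_t\Big).
\end{equation}
By \eqref{A1}, the last term stays below $1$ outside an event of
probability at most $e^{-\theta}$. Since $\eps=o(\delta)$, this is
less than $e^{-\alpha/\delta}$ for small $\eps$.
\end{proof}

Call a family of processes $\zeta=\zeta^\eps$ \emph{negligible} if
$$
\lim_{\eps\to0}\delta\log
P\Big(\sup_{t\le T}\|\zeta_t\|>\eta\Big)=-\infty
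\quad\text{for every }\eta>0 .
$$
Finite sums of negligible processes are negligible. By
Lemma~\ref{lem-ap}, it is enough to check the definition with the
event intersected with $\Omega_R$, for each fixed $R$.

\begin{lemma}\label{lem-cor}
The process $S-\hS$ is negligible. So is $\int_0^t\cL v\,ds$ for
every $v\in C_c^\infty(\R^{d+\ell})$.
\end{lemma}

\begin{proof}
Let $v$ be a real $C^2$ function obeying the bounds \eqref{bu}, and
put
$$
\Delta_t(v)=\eps^{-\kappa}\int_0^t\cL v\,ds
+\sqrt\delta\int_0^t\nabla_zv\,\sigma\,dB_s .
$$
It\^o's formula for $\eps^{1-\kappa}v(\xi_t,Y_t)$ reads
\begin{align*}
\Delta_t(v)={}&\eps^{1-\kappa}\Big\{v(\xi_t,Y_t)-v(z_0,y_0)
-\int_0^t\Big(\partial_yv\,F
+\frac\delta2\trace(A\,\partial_y^2v)\Big)ds\Big\}\\
&-\eps^{1-\kappa}\sqrt\delta\int_0^t\partial_yv\,G\,dW_s .
\end{align*}
On $\Omega_R$ the expression in braces is bounded by a constant, and
the quadratic variation of the last term is at most
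$$
K\eps^{2-2\kappa}\delta\int_0^T(1+\|\xi_s\|^2)^2ds
\le K\eps^{2-2\kappa}\delta\,R(1+R/\eps)=O(\delta^2).
$$
By \eqref{A2} there is a constant $K$, depending on $v$ only through
$g$, such that
\begin{equation}\label{cor}
P\Big(\Omega_R\cap\Big\{\sup_{t\le T}|\Delta_t(v)|>\eta\Big\}\Big)
\le2e^{-\eta^2/(K\delta^2)}
\quad\text{if }K\eps^{1-\kappa}\le\eta .
\end{equation}
Hence $\Delta(v)$ is negligible.

Applied to the entries of $u$, this proves the first claim, because
$\Delta(u)=\widehat X-X$. (If $u$ is not $C^2$, \eqref{cor} extends
to it by mollification; see Appendix~\ref{app-B}.) For
$v\in C_c^\infty$ write
$$
\int_0^t\cL v\,ds=\eps^\kappa\Delta_t(v)
-\sqrt\eps\int_0^t\nabla_zv\,\sigma\,dB_s .
$$
The last term has quadratic variation at most $K\eps=o(\delta)$, so
it too is negligible by \eqref{A2}.
\end{proof}

\begin{lemma}\label{lem-av}
Let $V(z,y)$ be continuous, with $|V|\le g(\|y\|)$. Then $\sV$ is
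continuous, and $\int_0^tk_s(V-\sV)ds$ is negligible for every
nonrandom $k\in L^1[0,T]$.
\end{lemma}

\begin{proof}
If $y_n\to y$, the measures $\pi^{y_n}$ are tight by \eqref{mom},
and every limit point is $\pi^y$ by \eqref{ech}. So $\sV$ is
continuous.

On $\Omega_R$ the integrand $V-\sV$ is bounded. Approximating $k$ in
$L^1$ by step functions, we may therefore assume $k\equiv1$.

Fix $R$ and $\eta$. Let $\mathcal M$ be the set of nonnegative
measures $\mu$ on $\R^d\times\{\|y\|\le R\}$ such that
$$
\int(1+\|z\|^2)d\mu\le R,\qquad
\Big|\int(V-\sV)d\mu\Big|\ge\eta .
$$
By Prokhorov's theorem, $\mathcal M$ is weakly compact. We claim
that it is covered by the open half-spaces
$$
\Big\{\mu:\int\cL v\,d\mu>1\Big\},\qquad
v\in C_c^\infty(\R^{d+\ell}).
$$
Indeed, if $\mu$ lies in none of them, then $\int\cL v\,d\mu=0$ for
all $v$, by linearity. Disintegrate $\mu=\mu^y(dz)\nu(dy)$ and take
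$v=\phi(z)\psi(y)$, with $\phi$ in a countable dense subset of
$C_c^\infty(\R^d)$. By \eqref{ech}, $\mu^y=\pi^y$ for $\nu$-almost
all $y$. Thus $\int(V-\sV)d\mu=0$, and $\mu\notin\mathcal M$.

Let $v_1,\dots,v_n$ give a finite subcover. They do not depend on
$\eps$. If $\Omega_R$ occurs and $|\int_0^t(V-\sV)ds|>\eta$ for some
$t\le T$, then the occupation measure
$\int_0^t\mathbf 1\{(\xi_s,Y_s)\in\cdot\,\}ds$ belongs to
$\mathcal M$. Therefore
$$
\Omega_R\cap\Big\{\sup_{t\le T}\Big|\int_0^t(V-\sV)ds\Big|>\eta\Big\}
\subseteq\bigcup_{i=1}^n
\Big\{\sup_{t\le T}\int_0^t\cL v_i\,ds>1\Big\},
$$
and Lemma~\ref{lem-cor} finishes the proof.
\end{proof}

\section{The proof of Theorem \ref{thm}}\label{sec-4}

Let $\mathbb C_T$ be the space of continuous paths on $[0,T]$
starting at $(0,y_0)$, with the uniform norm. We regard the averages
$\sff$ and $\sD$ as functions of $(x,y)$ which do not depend on $x$.
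They are continuous by Lemma~\ref{lem-av}, and $\sD$ is positive
definite. Restricting the integral in \eqref{J} to $[0,T]$ gives
$$
\sJ_T(\varphi)=\frac12\int_0^T
\|\dot\varphi_t-\sff(\varphi_t)\|^2_{\sD^{-1}(\varphi_t)}dt .
$$

We first prove the MDP for $\hS$ in $\mathbb C_T$ with rate function
$\sJ_T$. The sets $\mathcal K_R=\{|\varphi|_{1/3}\le R\}$ are
compact, and Lemma~\ref{lem-ap} gives
\begin{equation}\label{tight}
\lim_{R\to\infty}\varlimsup_{\eps\to0}
\delta\log P(\hS\notin\mathcal K_R)=-\infty .
\end{equation}
For a predictable $\R^{p+\ell}$-valued process $\lambda$ with paths
in $L^2[0,T]$, put
$$
L(\lambda)=\sqrt\delta\int_0^T\lambda^*\Gamma\,dw_t
-\frac12\int_0^T\lambda^*D\lambda\,dt .
$$
Then $e^{L(\lambda)/\delta}$ is the terminal value of a stochastic
exponential, so $Ee^{L(\lambda)/\delta}\le1$.

\subsection{Upper bound}
For a nonrandom step function $\lambda$, the functional
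$$
\sJ^\lambda(\varphi)=\int_0^T\lambda_t^*
\big(d\varphi_t-\sff(\varphi_t)dt\big)
-\frac12\int_0^T\lambda_t^*\sD(\varphi_t)\lambda_t\,dt
$$
is continuous on $\mathbb C_T$, and
\begin{equation}\label{dual}
\sJ_T=\sup_\lambda\sJ^\lambda .
\end{equation}
Indeed, $\sJ^\lambda\le\sJ_T$ by completing the square. Conversely,
suppose the supremum at $\varphi$ is $c<\infty$. Scaling $\lambda$
shows that the first integral is a linear functional of norm at most
$\sqrt{2c}$ for the Hilbert norm
$(\int_0^T\lambda^*\sD(\varphi)\lambda\,dt)^{1/2}$. By Riesz's
theorem, $d\varphi=(\sff(\varphi)+\sD(\varphi)h)dt$ for some $h$ of
norm at most $\sqrt{2c}$. This says that $\sJ_T(\varphi)\le c$.

By \eqref{Shat},
$$
\sJ^\lambda(\hS)-L(\lambda)=\int_0^T\Big(\lambda^*(f-\sff)
+\frac12\lambda^*(D-\sD)\lambda\Big)dt,
$$
which is negligible by Lemma~\ref{lem-av}. Chebyshev's inequality
gives $P(L(\lambda)>c)\le e^{-c/\delta}$ for all $c$. Hence
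$$
\varlimsup_{\eps\to0}\delta\log P\big(\sJ^\lambda(\hS)>c\big)\le-c .
$$
Let $\mathcal C$ be closed and $c<\inf_{\mathcal C}\sJ_T$. By
\eqref{dual}, finitely many of the open sets $\{\sJ^\lambda>c\}$
cover the compact set $\mathcal C\cap\mathcal K_R$. Letting
$R\to\infty$ and using \eqref{tight}, we obtain
$\varlimsup\delta\log P(\hS\in\mathcal C)\le-c$, as required.

\subsection{Lower bound}
Let $\sJ_T(\varphi)<\infty$, so that $\dot\varphi\in L^2[0,T]$. It
suffices to show that for every $\eta>0$
\begin{equation}\label{low}
\varliminf_{\eps\to0}\delta\log
P\Big(\sup_{t\le T}\|\hS_t-\varphi_t\|<\eta\Big)
\ge-\sJ_T(\varphi)-\eta .
\end{equation}
Put
$$
\tau=T\wedge\inf\{t:\|\hS_t-\varphi_t\|\ge\eta\},\qquad
\lambda_t=\sD^{-1}(\hS_t)\big(\dot\varphi_t-\sff(\hS_t)\big)
\mathbf 1\{t\le\tau\}.
$$
Since $\hS$ is bounded up to time $\tau$, we have
$\int_0^T\lambda^*D\lambda\,dt\le K$. By Girsanov's theorem,
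$d\tP=e^{L(\lambda)/\delta}dP$ is a probability measure under which
$\widetilde w_t=w_t-\delta^{-1/2}\int_0^t\Gamma^*\lambda\,ds$ is a
Wiener process. Moreover $2L(\lambda)\le L(2\lambda)+K$, so the
Cauchy--Schwarz inequality gives
$$
\tP(\mathfrak A)^2\le e^{K/\delta}P(\mathfrak A)
\quad\text{for every event }\mathfrak A .
$$
Thus negligible processes tend to zero in $\tP$-probability,
uniformly on $[0,T]$.

For $t\le\tau$ we have $\dot\varphi=\sff+\sD\lambda$, and so
\begin{align}
\hS_t-\varphi_t&=\int_0^t\big(f-\sff+(D-\sD)\lambda\big)ds
+\sqrt\delta\int_0^t\Gamma\,d\widetilde w_s,\label{e1}\\
L(\lambda)-\frac12\int_0^\tau\lambda^*\sD\lambda\,ds
&=\frac12\int_0^\tau\lambda^*(D-\sD)\lambda\,ds
+\sqrt\delta\int_0^\tau\lambda^*\Gamma\,d\widetilde w_s .\label{e2}
\end{align}
Both right-hand sides tend to zero in $\tP$-probability, the first
uniformly in $t\le\tau$. Indeed, the stochastic terms have quadratic
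variation at most $K\delta$. The other integrands are finite sums of
terms $k_s(V-\sV)$, where $k$ is $1$, $\dot\varphi^i$ or
$\dot\varphi^i\dot\varphi^j$, and $V$ is an entry of $f$ or $D$
times a continuous function of $y$. Lemma~\ref{lem-av} applies to
each of them.

By \eqref{e1} and the definition of $\tau$, it follows that
$\tP(\tau=T)\to1$ and that $\hS\to\varphi$ uniformly, in
$\tP$-probability. Then \eqref{e2} and the continuity of $\sff$ and
$\sD^{-1}$ give $L(\lambda)\to\sJ_T(\varphi)$ in $\tP$-probability.
So the event
$$
\mathfrak A=\Big\{\sup_{t\le T}\|\hS_t-\varphi_t\|<\eta,\quad
L(\lambda)\le\sJ_T(\varphi)+\eta\Big\}
$$
satisfies $\tP(\mathfrak A)\to1$. Since
$P(\mathfrak A)\ge e^{-(\sJ_T(\varphi)+\eta)/\delta}\,
\tP(\mathfrak A)$, this proves \eqref{low}.

\subsection{Conclusion}
The level sets of $\sJ_T$ are closed by \eqref{dual}. The lower
bound for the open set $\mathcal K_R^c$, together with
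\eqref{tight}, shows that each of them lies in some $\mathcal K_R$.
So they are compact, and $\hS$ satisfies the MDP on $[0,T]$.

Adding a negligible process preserves an MDP whose rate function has
compact level sets \cite[Theorem 4.2.13]{DZ}. By
Lemma~\ref{lem-cor}, $S$ therefore satisfies the same MDP. Finally,
by the projective limit theorem \cite[Theorem 4.6.1]{DZ}, such MDPs
on all intervals $[0,T]$ give the MDP in the locally uniform
topology, with rate function $\sup_T\sJ_T=\sJ$. \qed

\appendix

\section{Exponential estimates for martingales}\label{app-A}

Let $N$ be a real continuous local martingale with $N_0=0$, and let
$x,\theta,k>0$. The following standard bounds hold, with $c>0$
depending only on $T$:
\begin{gather}
P\Big(\sup_{t\le T}\big(N_t-\tfrac\theta2\langle N\rangle_t\big)
\ge x\Big)\le e^{-\theta x},\label{A1}\\
P\Big(\sup_{t\le T}|N_t|\ge x,\ \langle N\rangle_T\le k\Big)
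\le2e^{-x^2/(2k)},\label{A2}\\
P\Big(|N|_{1/3}\ge x,\ d\langle N\rangle_t\le k\,dt
\text{ on }[0,T]\Big)\le c^{-1}e^{-cx^2/k}.\label{A3}
\end{gather}
The first is the maximal inequality for the supermartingale
$\exp(\theta N-\frac{\theta^2}2\langle N\rangle)$. The second is the
first for $\pm N$, with $\theta=x/k$ and $x/2$ in place of $x$. For
the third, dyadic chaining gives
$$
|N|_{1/3}\le c_T\sup_{n\ge0}\ \max_{0\le j<2^n}
2^{n/3}\big|N_{(j+1)T2^{-n}}-N_{jT2^{-n}}\big| .
$$
By \eqref{A2}, the probability in \eqref{A3} is at most
$\sum_n2^{n+1}\exp(-2^{n/3}s)$, where $s=x^2/(2c_T^2kT)$. This is
$O(e^{-s})$ for $s\ge1$, and the case $s<1$ is trivial.

\section{Two facts about the Poisson equation}\label{app-B}

In \cite{GL} the first bound in \eqref{bu} is quoted from
\cite{PV1}, and It\^o's formula is applied to $u$ without comment. A
reader who accepts these two points does not need this appendix.

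\subsection{The first bound in \eqref{bu}}
It is noted in \cite{GS} that the gradient estimate of \cite{PV1} is
proved for bounded drift. We therefore check the bound under the
hypotheses of \cite{GL}, where $a$ and $b$ have bounded derivatives
and $\|H\|\le g(\|y\|)(1+\|z\|)^{-2}$.

Let $\|y\|\le R$. The polynomial growth of $u(\cdot,0)$ and the
bound on $\partial_yu$ give $\|u\|\le K(1+\|z\|^j)$ for some
$j\ge2$. Outside a large ball, independent of $y$,
$$
\cL^y\|z\|^{j+1}\le0,\qquad
\cL^y\|z\|^{-1}\ge\tfrac r2\|z\|^{-1}\ge\|H\| .
$$
There, for each entry $u_i$, the function
$\pm u_i+\|z\|^{-1}-\eta\|z\|^{j+1}$ is a subsolution which tends to
$-\infty$ at infinity. By the maximum principle
\cite[Theorem 9.1]{GT} it is bounded by its maximum on the boundary
sphere. Letting $\eta\downarrow0$ shows that $u$ is bounded.

If $P_t$ is the semigroup of $\cL^y$, then
$u=P_1u+\int_0^1P_tH\,dt$. The Bismut--Elworthy--Li formula
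\cite{EL} gives $\sup\|\nabla_zP_th\|\le Kt^{-1/2}\sup|h|$ for
bounded Borel $h$ and $t\le1$, with $K$ independent of $y$. So
$\nabla_zu$ is bounded too.

\subsection{Estimate \eqref{cor} for $u$}
Assume (A$_{a,b}$) and (A$_u$). Let $u_n$, $H_n$ be the
mollifications of $u$, $H$ in $(z,y)$ by a product kernel at scale
$1/n$. The $u_n$ obey \eqref{bu} with a common $g$, so their entries
obey \eqref{cor} with a common $K$. It is enough to show that, for
fixed $\eps$, $\Delta(u_n)\to\widehat X-X$ uniformly on $[0,T]$ in
probability.

The stochastic integrals converge because
$\nabla_zu_n\to\nabla_zu$ locally uniformly. Fix $q>d$. By the
interior estimate \cite[Theorem 9.11]{GT}, the local $W^{2,q}$ norms
of $u(\cdot,y)$ are locally bounded in $y$. Since $a$ and $b$ are
locally Lipschitz, H\"older's inequality gives
$\cL u_n+H_n=O(n^{d/q-1})$ locally uniformly. Next, $H_n\to H$
locally boundedly at every $(z,y)$ such that $z$ is a Lebesgue point
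of $H(\cdot,y')$ for all rational $y'$. The remaining $z$ form a
Lebesgue null set. By Krylov's estimate \cite[Ch.~2]{Kr}, the
nondegenerate It\^o process $\xi$ spends zero time in such a set.
Hence $\int_0^T\|\cL u_n+H\|ds\to0$ almost surely, which completes
the argument.

\end{document}
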